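\documentclass[aps,twocolumn,amssymb,pra]{revtex4}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ve{\varepsilon}
\def\mC{\mathsf C}
\def\mM{\mathsf M}
\def\diag{{\rm diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Plane-wave yrast states of a two-component Bose gas on a ring: sharp conditions for persistent currents with asymmetric interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the mean-field yrast spectrum of a two-component Bose gas on a ring without assuming equal interaction strengths or a form for the wave functions. For arbitrary interactions and minority concentrations $x_B\le 1/(4\nu^{3/2})$, we prove that a locally stable plane wave with winding numbers $(\nu,0)$ is the yrast state and supports a persistent current. This gives the critical interaction strength in closed form. The exponent $3/2$ is optimal. In a miscible gas at fixed irrational $x_B$, the critical strength at large $\nu$ is governed instead by the rational approximations to $x_B$. We find its leading term, which grows as $\nu^{6+o(1)}$ for almost every $x_B$, whereas local stability requires only $\nu^2$. We also obtain the entire yrast spectrum of this gas at strong coupling.
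\end{abstract}
\maketitle

\section{Introduction}

Bloch's criterion~\cite{Bloch} associates a persistent current on a ring with a local minimum of the yrast spectrum, the least energy available at a prescribed angular momentum. For atoms of equal mass this spectrum reads, in dimensionless form,
\beq
\bar E_0(l)=l^2+\bar e_0(l),
\eeq
where $l$ is the angular momentum per particle and $\bar e_0$ is even and has unit period.

Mixtures of two species $A$ and $B$ were first studied with a common interaction strength $\gamma$~\cite{Smyrnakis09,Anoshkin}. Using a family of soliton solutions, Wu and Zaremba~\cite{WZ} found that the spectrum has a finite number of cusps per period, at which both components are in plane-wave states. They concluded that the plane wave with winding numbers $(\nu,0)$ supports a persistent current when $\gamma$ exceeds
\beq
\gamma_{cr,\nu}=\frac{4\nu^2-1}{2(1-4x_B\nu^2)},\qquad x_B<\frac{1}{4\nu^2},
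\label{WZ}
\eeq
where $x_B$ is the minority concentration (see also Ref.~\cite{Smyrnakis14}).

No such family is available when the three interaction strengths differ. Wu {\it et al.}~\cite{Wu15} derived the conditions for a plane wave to be a {\it local} minimum of the energy functional. They then assumed that a plane wave satisfying these conditions is the yrast state, provided that no other plane wave of the same angular momentum lies below it. Roussou {\it et al.}~\cite{Roussou} constructed candidate yrast states by boosting the components separately, and pointed out the role of elementary number theory in selecting them. More recently, Tang {\it et al.}~\cite{Tang} computed numerically the critical curves at which the first few plane waves become yrast states. In a miscible gas they found that this can happen through a crossing of branches, which a local analysis misses, and that the curves have asymptotes at rational $x_B$. These results leave open when the assumption of Ref.~\cite{Wu15} is correct, and what analytic condition replaces it otherwise.

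The first aim of this paper is to supply that condition for miscible gases. We bound the critical curves of all plane waves from both sides by one explicit arithmetic function of $x_B$. The bounds agree to leading order near each asymptote, and at large winding number for every irrational $x_B$. The same estimates give the whole spectrum at strong coupling.

The second aim is to extend Eq.~(\ref{WZ}). We prove the assumption of Ref.~\cite{Wu15} for the state $(\nu,0)$, with {\it arbitrary} interaction strengths, whenever $x_B\le1/(4\nu^{3/2})$. This range contains all the concentrations allowed in Eq.~(\ref{WZ}), and for large $\nu$ the statement becomes false if the range is doubled.

Section II reduces the problem to two inequalities for a single-component gas. We apply them to the yrast spectrum in Sec.~III and to persistent currents in Sec.~IV, and we summarize in Sec.~V. The inequalities are proved in the Appendix.

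\section{Two-component model and its reduction to single-component problems}

The gas consists of $N$ atoms of mass $M$ on a ring of radius $R$, with concentrations $x_A=1-x_B$ and $0<x_B\le1/2$. Angular brackets denote the average over the ring. We normalize the condensate wave functions by $\av{|\psi_s|^2}=1$ and write $u_s=|\psi_s|^2-1$ for $s=A,B$. After the interaction energy of the uniform gas is subtracted, the mean-field energy in units of $N\hbar^2/(2MR^2)$ is
\beq
\bar E=\sum_s x_s\av{|\psi_s'|^2}+\frac12\sum_{ss'}\gamma_{ss'}x_sx_{s'}\av{u_su_{s'}}.
\label{energy}
\eeq
The parameters $\gamma_{ss'}=\gamma_{s's}$ are those of Ref.~\cite{Wu15}, and they all equal $\gamma$ in Ref.~\cite{WZ}. They may have either sign. The angular momentum per particle is $l=x_Al_A+x_Bl_B$, with $l_s={\rm Im}\av{\psi_s^*\psi_s'}$.

An yrast state minimizes $\bar E$ at fixed $l$, and such a state always exists. Indeed, $\av{u_s^2}\le\max u_s\le2\pi\av{|\psi_s'|^2}^{1/2}$, so a sequence of states of bounded energy has bounded kinetic energy. A subsequence then converges uniformly, and its derivatives converge weakly. This limit preserves the constraints and cannot raise the energy.

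The plane wave $J=(J_A,J_B)$ is the state $\psi_s=e^{iJ_s\theta}$, up to constant phases. It has
\beq
l_J=x_AJ_A+x_BJ_B,\qquad \bar E_J=l_J^2+x_Ax_Bk^2,
\eeq
where $k=|J_A-J_B|$ is the relative winding number. The quantity $\bar E-l^2$ is unchanged if both wave functions are multiplied by $e^{i\theta}$, or if both are conjugated. Whether $J$ is an yrast state therefore depends only on $k$. We say that $J$ {\it supports a persistent current} if it is an yrast state and $\bar E_0(l)$ has a local minimum at $l_J$.

\subsubsection{Comparison with two independent gases}

For one normalized wave function $\psi$, let $\rho=|\psi|^2=1+u$, $\ell={\rm Im}\av{\psi^*\psi'}$ and
\beq
T=\av{(|\psi|')^2},\quad V=\av{u^2},\quad U=\av{u^2/\rho}.
\eeq
We define
\beq
\ve_c[\psi]=\av{|\psi'|^2}-\ell^2+\tfrac14(c^2-1)V.
\eeq
This is the internal energy of a single-component gas whose lowest sound mode has angular velocity $c=\sqrt{1+2\gamma}$.

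One always has $\av{|\psi'|^2}-\ell^2=\av{|\psi'-i\ell\psi|^2}\ge T$. If $\psi=\sqrt\rho\,e^{i\varphi}$ has no node and has winding number $j$, then $\ell-j=\av{u(\varphi'-\ell)}$, and the Schwarz inequality gives
\beq
\av{|\psi'|^2}-\ell^2\ge T+\frac{(\ell-j)^2}{U}.
\label{phase}
\eeq
For any nonconstant $\rho>0$ and any $j$ and $\ell$, equality is attained by $\varphi'=\ell+(\ell-j)u/(U\rho)$. We call this the optimal phase. If $\rho$ is constant, then $\ell=j$ and the last term is omitted. A similar elimination of the phase is used in Ref.~\cite{DELL}.

The squared sound velocities of the mixture are the eigenvalues of the matrix
\beq
\mC_{ss'}=\delta_{ss'}+2\gamma_{ss'}\sqrt{x_sx_{s'}}.
\eeq
If $\mC\ge\diag(c_A^2,c_B^2)$ as a quadratic form, Eq.~(\ref{energy}) gives
\beq
\bar E\ge l^2+x_Ax_B(l_A-l_B)^2+\sum_sx_s\ve_{c_s}[\psi_s],
\label{decouple}
\eeq
with equality if $\mC=\diag(c_A^2,c_B^2)$. This monotonicity in the interaction was used in Ref.~\cite{Tang} to compare the gas with the symmetric model. Here the comparison is with two gases that do not interact with each other.

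To test a plane wave with $J_A-J_B=k$, we write the angular momenta of a competing state with $l=l_J$ as
\beq
l_A=J_A-x_Bz,\qquad l_B=J_B+x_Az.
\eeq
Equation (\ref{decouple}) then becomes
\beq
\bar E-\bar E_J\ge-x_Ax_Bz(2k-z)+\sum_sx_s\ve_{c_s}[\psi_s].
\label{master}
\eeq
The first term is the energy gained by reducing the relative flow. The second is the cost of the density modulations needed to do so.

We use two lower bounds on this cost. Let $\|\ell\|$ be the distance from $\ell$ to the nearest integer. For a repulsive gas, $c>1$,
\beq
\ve_c[\psi]\ge c\,S(\|\ell\|).
\label{rep}
\eeq
Here $S(\delta)$ is the dark-soliton dispersion of an infinite system, given for $0\le\delta\le1/2$ by
\beq
S=\frac{2\sin^3\alpha}{3\pi},\quad \delta=\frac{\alpha-\sin\alpha\cos\alpha}{\pi},\quad 0\le\alpha\le\frac\pi2.
\label{Sdef}
\eeq
It satisfies
\beq
S(\delta)\ge\delta\left[1-\tfrac35(2\delta)^{2/3}\right]\ge\tfrac25\delta.
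\label{Sbound}
\eeq

The value $c=0$ describes an attractive gas at its threshold of instability. One has $T\ge V/4$, and $\ve_0$ is positive except on plane waves, where it vanishes. The same is then true of every $\ve_c$. Moreover, for $1/2\le x\le1$,
\beq
\frac{\ell^2}{x}+\ve_0[\psi]\ge\frac{\beta_0|\ell|^{5/3}}{x^{2/3}},\qquad \beta_0=\frac65\left(\frac5{68}\right)^{1/6}.
\label{att}
\eeq

\subsubsection{Local stability and minima of the spectrum}

The local stability conditions of Ref.~\cite{Wu15} state that the matrix
\beq
\mM_J=\mC-\diag(4J_A^2,4J_B^2)
\eeq
is positive definite. We need two facts relating this matrix to the spectrum.

(a) If $\mM_J$ has a negative eigenvalue, $J$ does not support a persistent current.

(b) If every yrast state at $l_0$ is a plane wave with $\mM_J>0$, then $\bar E_0(l)\ge\bar E_0(l_0)+\sigma|l-l_0|$ near $l_0$ for some $\sigma>0$. The spectrum thus has a cusp-like minimum there.

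For (a) we take $u_s=b_s\cos\theta$ with $|b_s|<1$, for which
\beq
T_s=\frac{1-\sqrt{1-b_s^2}}{4},\qquad U_s=\frac1{\sqrt{1-b_s^2}}-1,
\label{cosine}
\eeq
and $V_s=b_s^2/2$. With winding numbers $J_s$, angular momenta $l_s=J_s-J_sU_s$ and optimal phases,
\beq
\bar E-\bar E_J=\frac18\sum_{ss'}(\mM_J)_{ss'}\sqrt{x_sx_{s'}}\,b_sb_{s'}+O(b^4).
\eeq
Hence there are states below $\bar E_J$ with $l$ arbitrarily close to $l_J$.

If (b) were false, there would be a sequence $l\to l_0$ along which $\bar E_0(l)\le\bar E_0(l_0)+o(|l-l_0|)$. By the compactness noted above, a subsequence of the yrast states converges uniformly to an yrast state at $l_0$, that is, to a plane wave $J$. These states eventually have winding numbers $J_s$. With $d_s=l_s-J_s$, Eq.~(\ref{phase}) and $T_s\ge V_s/4$ give
\begin{align}
\bar E-\bar E_J\ge{}&\sum_sx_s\left(2J_sd_s+d_s^2/U_s\right)\nonumber\\
&+\frac14\sum_{ss'}\mC_{ss'}\sqrt{x_sx_{s'}}\av{u_su_{s'}}.
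\end{align}
Since $\mM_J>0$ and $V_s=U_s[1+o(1)]$, the second line is eventually at least $\sum_sx_s(|J_s|+\sigma)^2U_s$ for some fixed $\sigma>0$. The right-hand side is then at least $2\sigma\sum_sx_s|d_s|\ge2\sigma|l-l_0|$, which is a contradiction.

\section{Mean-field yrast spectrum of a miscible gas}

Throughout this section the gas is miscible, by which we mean that $\gamma_{ss'}$ is positive definite. We denote the smaller eigenvalue of $\mC$ by $c^2$, so that $c>1$ is the slower sound velocity. For $k\ge1$ we define
\beq
D_k=x_Ax_B\max_{1\le n\le2k-1}\frac{n(2k-n)}{\|nx_B\|},
\label{Dk}
\eeq
where $n$ is an integer and $D_k=\infty$ if a denominator vanishes. We will show that a plane wave with relative winding number $k$ {\it is} an yrast state if
\beq
c-2k^{4/3}c^{1/3}>D_k+2k,
\label{yes}
\eeq
and is {\it not} an yrast state if
\beq
c\le D_k-3k.
\label{no}
\eeq
The origin of $D_k$ is simple. Removing $n$ units of relative winding releases the energy $x_Ax_Bn(2k-n)$, but it changes the angular momentum by at least $\|nx_B\|$. A sound wave can make up the difference at a cost of about $c\|nx_B\|$.

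To prove the first statement, we set $c_A=c_B=c$ in Eq.~(\ref{master}) and consider any state with $\bar E\le\bar E_J$. It must have $0\le z\le2k$. We write
\beq
x_Bz=m_A+d_A,\qquad x_Az=m_B+d_B,
\eeq
with integers $m_s$ and $-1/2<d_s\le1/2$, and we put $n=m_A+m_B$ and $w=x_A|d_A|+x_B|d_B|$. Then $z=n+d_A+d_B$ and $0\le n\le2k$. Also $nx_B-m_A=x_Ad_A-x_Bd_B$, so that $\|nx_B\|\le w$. The slope of $z(2k-z)$ on $[0,2k]$ is at most $2k$ in magnitude, and $x_Ax_B|z-n|\le w$. The gain therefore obeys
\beq
x_Ax_Bz(2k-z)\le(D_k+2k)\,w.
\label{gain}
\eeq

The gain is also at most $x_Ax_Bk^2$, and the cost does not exceed the gain. Equation (\ref{rep}) thus gives $S(|d_s|)\le k^2/c$, and Eq.~(\ref{Sbound}) gives $2|d_s|\le5k^2/c$. Using Eq.~(\ref{Sbound}) once more, with $\frac35\,5^{2/3}<2$, we find
\beq
\sum_sx_s\ve_c[\psi_s]\ge\left(c-2k^{4/3}c^{1/3}\right)w.
\label{cost}
\eeq
Under condition (\ref{yes}), Eqs.~(\ref{gain}) and (\ref{cost}) force $w=0$. Then $z=n$ and $nx_B$ is an integer. Since $D_k$ is finite, $n$ is $0$ or $2k$, so the gain vanishes and with it the cost. The state is therefore a plane wave of energy $\bar E_J$. This proves that $J$ is an yrast state. It is the only one at $l_J$, apart from a degenerate plane wave with $z=2k$ when $2kx_B$ is an integer.

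Condition (\ref{yes}) implies $c>4k$. Hence $\mM_J>0$ for $J=(k,0)$ and for its possible partner, whose winding numbers are at most $2k$ in magnitude. By (b), the state $(k,0)$ supports a persistent current. By the symmetries of $\bar e_0$, the spectrum has cusps at $l=\pm kx_B$ modulo 1.

The second statement requires an upper bound on the spectrum. Take any plane wave $J'$ with relative winding number $k'$, and let $l=l_{J'}\pm\delta$ with $\delta\ge0$. Let $(\xi_A,\xi_B)$ be a unit eigenvector of $\mC$ with eigenvalue $c^2$. For any $v>4\delta/x_B$, we choose $u_s=b_s\cos\theta$, winding numbers $J_s'$ and optimal phases, with
\beq
b_s=2\xi_s\sqrt{\frac{\delta}{vx_s}},\qquad l_s=J_s'\pm\frac{\delta\xi_s^2}{x_s}.
\eeq
Equation (\ref{cosine}) gives $T_s\le b_s^2/4$ and $U_s\ge b_s^2/2$. The two terms in Eq.~(\ref{phase}) thus contribute at most $\delta/v$ and $v\delta/2$ to $\bar E$, while the interaction energy is $(c^2-1)\delta/(2v)$. Since $|l_A-l_B|\le k'+\delta/x_B$, we obtain
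\beq
\bar e_0(l)\le x_Ax_Bk'^2+\delta\left[2k'+\frac{\delta}{x_B}+\frac v2+\frac{c^2+1}{2v}\right].
\label{upper}
\eeq

Now assume condition (\ref{no}). Let $n$ attain the maximum in Eq.~(\ref{Dk}), let $m$ be an integer nearest to $nx_B$, and take $J'=(J_A-m,J_B+n-m)$ and $l=l_J$. Then $k'=|k-n|\le k-1$ and $\delta=\|nx_B\|$. If $\delta=0$, the plane wave $J'$ itself lies below $J$. Otherwise $x_Ax_B(k^2-k'^2)=\delta D_k$ and $\delta/x_B\le k^2/D_k<k/3$. We may therefore choose $v=c+4k/3$, for which $(c^2+1)/v\le c$. The bracket in Eq.~(\ref{upper}) is then at most $c+3k-2<D_k$. Thus $\bar e_0(l_J)<x_Ax_Bk^2$, and $J$ is not an yrast state.

To translate these results into critical curves, we write $\gamma_{ss'}=\gamma g_{ss'}$ with $g$ fixed. Then $c^2=1+2\lambda\gamma$, where $\lambda>0$ is the smaller eigenvalue of $g_{ss'}\sqrt{x_sx_{s'}}$. Raising $\gamma$ leaves $\bar E_J$ unchanged and lowers the energy of no state, so the plane wave is an yrast state above a single threshold $\gamma_k$. Let $\zeta=k^2/D_k$. For $0<\zeta\le1$, condition (\ref{yes}) holds at $c=(1+7\zeta^{2/3})D_k$, and condition (\ref{no}) holds for $c\le(1-3\zeta)D_k$. Hence
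\beq
\gamma_k=\frac{D_k^2}{2\lambda}\left[1+O(\zeta^{2/3})\right],
\label{gammak}
\eeq
with an absolute constant in the error term. There are two limits in which $\zeta$ vanishes.

In the first, $k$ is fixed and $x_B$ approaches a reduced fraction $p/q>0$ with $q<2k$. These are the asymptotes identified in Ref.~\cite{Tang}. Near them the maximum in Eq.~(\ref{Dk}) is attained at $n=q$, so the two adjacent branches of the critical curve obey
\beq
\left|x_B-\frac pq\right|=\frac{x_Ax_B(2k-q)}{\sqrt{2\lambda\gamma}}\left[1+O(\gamma^{-1/3})\right].
\eeq

In the second, $x_B$ is a fixed irrational number and $k\to\infty$. By Dirichlet's theorem~\cite{Khinchin}, some positive integer $n\le k$ has $\|nx_B\|<1/k$, and so $D_k>x_Ax_Bnk^2$. This $n$ must diverge with $k$. Thus $\zeta\to0$ for {\it every} irrational $x_B$.

The growth of $D_k$ can be made explicit if $\|nx_B\|\ge a_0n^{-1-\epsilon}$ for all $n$ and some $a_0>0$. This holds with $\epsilon=0$ for badly approximable numbers, which include the quadratic irrationals, and with every $\epsilon>0$ for almost all numbers~\cite{Khinchin}. Equation (\ref{Dk}) then gives $D_k=O(k^{3+\epsilon})$, while Dirichlet's $n$ exceeds $(a_0k)^{1/(1+\epsilon)}$. We conclude that
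\beq
\gamma_k=k^{6+o(1)}\quad\text{for almost every }x_B.
\label{six}
\eeq
For badly approximable $x_B$, $\gamma_k$ is of order $k^6$, so the number of plane-wave cusps per period is of order $\gamma^{1/6}$. In the symmetric model this number saturates~\cite{WZ}.

We finally consider general $l$. The spectrum is approximated by the lower envelope of the sound cones attached to the plane waves,
\beq
\Lambda(l)=\min_J\left[x_Ax_B(J_A-J_B)^2+c\,|l-l_J|\right].
\eeq
Specifically, if $c\ge5$ and $\eta\equiv\Lambda(l)/(cx_B)\le1$, then
\beq
\bar e_0(l)=\Lambda(l)\left[1+O(\eta^{2/3}+c^{-2})\right],
\label{spectrum}
\eeq
again with an absolute constant.

For the upper bound we use Eq.~(\ref{upper}) with $v=c$ and the minimizing plane wave. It has $\delta\le\eta x_B$ and $k'^2\le2\eta c$, so that
\beq
\bar e_0\le\Lambda\left[1+\sqrt{\frac{8\eta}{c}}+\frac\eta c+\frac1{2c^2}\right]\le3\Lambda.
\eeq
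For the lower bound we take an yrast state, write $l_s=J_s+d_s$ with $|d_s|\le1/2$, and define $w$ as before. Since $\bar e_0\le3\Lambda$, Eqs.~(\ref{decouple}), (\ref{rep}) and (\ref{Sbound}) give $2|d_s|\le15\eta$ and $(l_A-l_B)^2\le6\eta c$. The same equations then yield
\begin{align}
\bar e_0\ge{}&x_Ax_B(J_A-J_B)^2-w\left(2\sqrt{6\eta c}+15\eta\right)\nonumber\\
&+cw\left[1-\tfrac35(15\eta)^{2/3}\right].
\end{align}
Equation (\ref{spectrum}) follows from $w\ge|l-l_J|$, $\bar e_0\ge0$ and $\sqrt{\eta/c}\le\eta^{2/3}+c^{-2}$.

For irrational $x_B$ the points $l_J$ are dense, so $\eta\to0$ uniformly in $l$ as $\gamma\to\infty$. Equation (\ref{spectrum}) then gives the entire spectrum with a uniformly vanishing relative error.

\section{Persistent currents at higher angular momentum}

We now turn to the state $J=(\nu,0)$, with $\nu\ge1$ and $l=\nu x_A$, and allow arbitrary $\gamma_{ss'}$. Our main result is the following. Suppose that
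\beq
x_B\le\frac1{4\nu^{3/2}}.
\label{range}
\eeq
Then $(\nu,0)$ is the unique yrast state at $l=\nu x_A$, and supports a persistent current, whenever $\mM_J>0$. Explicitly, this means $1+2x_B\gamma_{BB}>0$ and
\beq
(1+2x_A\gamma_{AA}-4\nu^2)(1+2x_B\gamma_{BB})>4x_Ax_B\gamma_{AB}^2.
\label{landau}
\eeq
By (a), the condition is also necessary, apart from the marginal case in which the lowest eigenvalue of $\mM_J$ is zero.

To derive this result, we note that $\mM_J\ge0$ is exactly the hypothesis of Eq.~(\ref{master}) with $c_A=2\nu$ and $c_B=0$. Every locally stable mixture is thus bounded below by one and the same system, made of a repulsive gas flowing at its sound velocity and an attractive gas at its threshold of instability.

A state with $l=\nu x_A$ and $\bar E\le\bar E_J$ has $0\le z\le2\nu$. The angular momentum per particle lost by $A$ is then $\delta=x_Bz\le2\nu x_B\le1/2$, and $l_B=x_Az$. Equation (\ref{master}) can be rearranged as
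\beq
\bar E-\bar E_J\ge x_B\left[\frac{l_B^2}{x_A}+\ve_0[\psi_B]\right]-x_A\Big[2\nu\delta-\ve_{2\nu}[\psi_A]\Big].
\label{balance}
\eeq
We bound the first bracket by Eq.~(\ref{att}) with $x=x_A$, and the second by Eqs.~(\ref{rep}) and (\ref{Sbound}). Since $\delta=x_Bl_B/x_A$, both bounds are proportional to $l_B^{5/3}$:
\beq
\bar E-\bar E_J\ge\frac{x_Bl_B^{5/3}}{x_A^{2/3}}\left[\beta_0-\frac65\nu(2x_B)^{2/3}\right].
\label{final}
\eeq
In the range (\ref{range}), $\nu(2x_B)^{2/3}\le(5/80)^{1/6}<(5/68)^{1/6}$, so the bracket is positive. Hence $z=0$, and Eq.~(\ref{master}) then requires both components to be plane waves. The state $(\nu,0)$ is therefore the unique yrast state, and (b) completes the proof.

The result extends to every plane wave with $1\le k\le|J_A|$, provided that $x_B\le1/(4k^{3/2})$. Indeed, $\mM_J>0$ then implies $\mC>\diag(4k^2,0)$, and being the unique yrast state depends only on $k$.

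For $\gamma_{ss'}=\gamma g_{ss'}$ with $g$ positive semidefinite, Eq.~(\ref{landau}) gives the critical strength
\beq
\gamma_{cr,\nu}=\frac{4\nu^2-1}{P+\sqrt{P^2+4(4\nu^2-1)x_Ax_B\det g}},
\label{gammacr}
\eeq
where $P=x_Ag_{AA}-(4\nu^2-1)x_Bg_{BB}$. A vanishing denominator means that no $\gamma$ suffices. Equation (\ref{gammacr}) is exact throughout the range (\ref{range}). For $g_{ss'}=1$ it reduces to Eq.~(\ref{WZ}).

We next show that the exponent in Eq.~(\ref{range}) is optimal. Let $x_B=t\nu^{-3/2}$ with $t$ fixed, and define
\beq
t_*=\frac2{3\pi}\left(\frac{5\beta}3\right)^{3/2},\qquad \beta=\inf_{\psi:\,\ell>0}\frac{\ell^2+\ve_0[\psi]}{\ell^{5/3}}.
\eeq
Equation (\ref{att}) with $x=1$ and the choice $\psi=e^{i\theta}$ show that $\beta_0\le\beta\le1$. Thus $0.31<t_*<0.46$. We claim that, for large $\nu$, local stability guarantees a persistent current for all interaction strengths if $t<t_*$, and does not if $t>t_*$.

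Since $\delta\le2\nu x_B\to0$, we may replace Eq.~(\ref{Sbound}) by the expansion
\beq
\delta-S(\delta)=\frac3{10}\left(\frac{3\pi}2\right)^{2/3}\delta^{5/3}\,[1+o(1)].
\label{Sexp}
\eeq
Equation (\ref{balance}) now gives, uniformly in $0\le z\le2\nu$,
\beq
\bar E-\bar E_J\ge x_Bl_B^{5/3}\left[\beta-\frac35\left(\frac{3\pi t}2\right)^{2/3}-o(1)\right].
\eeq
The bracket is positive for $t<t_*$, and the preceding argument applies.

For $t>t_*$ we fix a wave function $\psi_B$ with $l_B>0$ and
\beq
l_B^2+\ve_0[\psi_B]<\frac35\left(\frac{3\pi t}2\right)^{2/3}l_B^{5/3}.
\eeq
We take $\mC=\diag(4\nu^2,0)$, so that Eq.~(\ref{balance}) is an equality. For $\delta$ of order $\nu^{-3/2}$, the Appendix provides a wave function $\psi_A$ with $l_A=\nu-\delta$ and
\beq
2\nu\delta-\ve_{2\nu}[\psi_A]\ge\frac{3\nu}5\left(\frac{3\pi}2\right)^{2/3}\delta^{5/3}\,[1+o(1)].
\label{trial}
\eeq
With $\delta=x_Bl_B/x_A$, this state has $\bar E<\bar E_J$ for large $\nu$. The strict inequality survives a small increase of $\mC$ that makes $\mM_J$ positive definite, which proves the claim. For $t\ge0.46$ one can take $\psi_B=e^{i\theta}$. The trial energy is then independent of $\gamma_{BB}$ and $\gamma_{AB}$, so the failure also occurs in miscible gases with purely repulsive interactions. In the lower state, $B$ gains one unit of circulation and $A$ develops a shallow grey soliton.

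At fixed concentration the failure is far more severe. In a miscible gas, condition (\ref{yes}) with $k=\nu$ guarantees that $(\nu,0)$ supports a persistent current, and condition (\ref{no}) excludes it. For every irrational $x_B$ we therefore have, as $\nu\to\infty$,
\beq
\gamma_{cr,\nu}=\frac{x_A^2x_B^2}{2\lambda}\left[\max_{1\le n<2\nu}\frac{n(2\nu-n)}{\|nx_B\|}\right]^2[1+o(1)].
\label{gammalarge}
\eeq
Local stability, on the other hand, already holds for $c>2\nu$, and hence for $\gamma\ge2\nu^2/\lambda$. The ratio of the two thresholds diverges for every irrational $x_B$, and it grows as $\nu^{4+o(1)}$ for almost every $x_B$.

The effect is also present at small $\nu$ and rational $x_B$. For $x_B=0.33$, the state $(2,0)$ is the lowest plane wave at its angular momentum, and it is locally stable for $c>4$. However, $D_2=66.33$, so it is not an yrast state of any miscible gas with $c\le60$.

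\section{Conclusions}

We have compared the plane waves of a two-component gas with all states of the same angular momentum. For $x_B\le1/(4\nu^{3/2})$, local stability decides whether $(\nu,0)$ supports a persistent current, whatever the interaction strengths. Equation (\ref{gammacr}) is the resulting extension of the formula of Ref.~\cite{WZ}. At large $\nu$, the range in which this is true for all interactions ends at $x_B\simeq t_*\nu^{-3/2}$. In a miscible gas at fixed irrational $x_B$, the threshold is given instead by Eq.~(\ref{gammalarge}), and the strong-coupling spectrum by Eq.~(\ref{spectrum}).

These statements refer to mean-field theory and to Bloch's criterion. A locally stable plane wave that is not an yrast state is still protected by an energy barrier, and we have not studied its lifetime. Nor have we classified minima at soliton states, or evaluated $t_*$ in closed form.

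\appendix
\section{Energy bounds for the single-component gas}

Here we prove Eqs.~(\ref{rep}), (\ref{Sbound}), (\ref{att}), (\ref{Sexp}) and (\ref{trial}). We write $f=|\psi|$.

\subsection{Attractive interaction}

The inequality $V\le4T$ is known (see, for example, Ref.~\cite{CGL}). We need it with a remainder:
\beq
4T-V\ge\frac{y^2}{17},\qquad y\equiv\min(1,4T).
\label{remainder}
\eeq
Let $\chi=\sum_{q\ne0}\chi_qe^{iq\theta}$ be the primitive of $u$ with zero mean. Since $\av{\rho\chi^2}=\av{\chi^2}$ and $\av{\rho'\chi}=-V$, we have $\Delta\equiv4T-V=\Delta_1+\Delta_2$, where
\begin{align}
\Delta_1&=V-\av{\chi^2}=2\sum_{q\ge2}(q^2-1)|\chi_q|^2,\\
\Delta_2&=\av{(2f'+f\chi)^2}.
\end{align}
The second Fourier coefficient of $f(2f'+f\chi)=\chi''+\chi+\chi\chi'$ is
\beq
-3\chi_2+i\chi_1^2+2i\sum_{q\ge1}\chi_{q+2}\chi_q^*.
\eeq
By the Schwarz inequality, its modulus is at most $\sqrt{\Delta_2}$. Using $|\chi_1|\le\av\rho=1$ and the Schwarz inequality again,
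\begin{align}
|\chi_1|^2&\le\sqrt{\Delta_2}+3|\chi_2|+2|\chi_3|+2\sum_{q\ge2}|\chi_q|^2\nonumber\\
&\le\sqrt{\left(1+\tfrac96+\tfrac4{16}\right)\Delta}+\tfrac13\Delta.
\end{align}
We also have $V\le2|\chi_1|^2+\frac43\Delta_1$. Therefore
\beq
y\le V+\Delta\le\sqrt{11\Delta}+3\Delta.
\eeq
Since $\sqrt{11/17}+3/17<1$, this excludes $\Delta<y^2/17$ and proves Eq.~(\ref{remainder}). In particular $\ve_0\ge0$, and equality requires $T=V=0$ and $\psi'=i\ell\psi$.

Next, the Fourier expansion of $\psi$ shows that $\av{|\psi'|^2}\ge\ell$ for every wave function. Given a nonconstant $\rho>0$, we apply this to the state with winding number zero, $\ell=U/(2+2U)$ and the optimal phase. The result is
\beq
4T\ge\frac{U}{1+U},
\eeq
an inequality due to Exner, Harrell and Loss~\cite{EHL,DELL}. It gives $1/U\ge1/y-1$. For any wave function with $0<|\ell|\le1/2$ we have $y>0$, and Eqs.~(\ref{phase}) and (\ref{remainder}) yield
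\beq
\ve_0\ge\frac{y^2}{68}+\ell^2\left(\frac1y-1\right).
\label{eps0}
\eeq
This also holds if $\psi$ has a node, because then $T\ge1/4$ and $y=1$.

Equation (\ref{att}) is immediate for $\ell=0$, and for $|\ell|\ge1/2$ because $\beta_0<2^{-1/3}$. Otherwise we set $B=1/y-1+1/x\ge1$. Maximizing over $\ell$, we find
\beq
\frac{\beta_0|\ell|^{5/3}}{x^{2/3}}-B\ell^2\le\frac{(5\beta_0/6)^6}{5x^4B^5}=\frac1{68x^4B^5}.
\label{young}
\eeq
The inequality between weighted arithmetic and geometric means gives $xB=x/y+1-x\ge y^{-x}\ge y^{-1/2}$. The right-hand side of Eq.~(\ref{young}) is thus at most $y^2/68$, and Eq.~(\ref{att}) follows from Eq.~(\ref{eps0}).

\subsection{Repulsive interaction}

Let $a=(c^2-1)/4>0$ and $\delta=\|\ell\|$. We first prove Eq.~(\ref{rep}) with $2\sqrt a$ in place of $c$, by the type of argument used for dark solitons on the line~\cite{BGS}. Write $\min f=\cos\alpha$ with $0\le\alpha\le\pi/2$. If there is no node, we use $\delta^2/U\ge2\sqrt a\,\delta\cos\alpha-aU\cos^2\alpha$ in Eq.~(\ref{phase}) to get
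\beq
\ve_c\ge2\sqrt a\,\delta\cos\alpha+\left\langle f'^2+au^2\left(1-\frac{\cos^2\alpha}{f^2}\right)\right\rangle.
\eeq
If there is a node, the same bound holds with the $\cos\alpha$ terms omitted. The function $f$ crosses the interval $[\cos\alpha,1]$ at least twice. Bounding the sum of two squares by twice their product, we obtain
\begin{align}
\frac{\ve_c}{2\sqrt a}&\ge\delta\cos\alpha+\frac1\pi\int_{\cos\alpha}^1\frac{df}f(1-f^2)\sqrt{f^2-\cos^2\alpha}\nonumber\\
&=\delta\cos\alpha+\frac1\pi\left(\sin\alpha-\alpha\cos\alpha-\tfrac13\sin^3\alpha\right).
\end{align}
The derivative of the last expression with respect to $\alpha$ is $\sin\alpha\,[(\alpha-\sin\alpha\cos\alpha)/\pi-\delta]$. Its minimum is therefore $S(\delta)$, and
\beq
\ve_c\ge\sqrt{c^2-1}\,S(\delta).
\label{line}
\eeq

This is not enough for Sec.~IV, where the terms linear in $\delta$ must cancel exactly. Let $e(c)$ be the minimum of $\ve_c$ at a fixed noninteger $\ell$. (For integer $\ell$ there is nothing to prove.) We will show that $e(c)/c$ is nonincreasing. Equation (\ref{rep}) then follows by letting $c\to\infty$ in Eq.~(\ref{line}).

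As a minimum of affine functions of $a$, $e$ is concave in $a$. It is thus locally Lipschitz, with $de/da=V$ almost everywhere, where $V$ is evaluated on a minimizer. Since $d(e/c)/dc=V/2-e/c^2$, it suffices to show that every minimizer satisfies
\beq
e-2aV\ge V/2.
\label{virial}
\eeq

The constraints are independent because $\psi$ is not a plane wave. A minimizer therefore solves the Gross-Pitaevskii equation in a frame rotating with some angular velocity $\Omega$. The function $\tilde\psi=e^{-i\Omega\theta/2}\psi$ obeys $-\tilde\psi''+2a\rho\tilde\psi=\mu\tilde\psi$. The quantities $W={\rm Im}\,\tilde\psi^*\tilde\psi'$ and $\Pi=|\tilde\psi'|^2-a\rho^2+\mu\rho$ are constant, so that
\beq
\tfrac14\rho'^2=a\rho^3-\mu\rho^2+\Pi\rho-W^2\equiv Q(\rho).
\label{cubic}
\eeq
Averaging $\Pi$ and using $\av{|\tilde\psi'|^2}-W^2=e-aV$, we find $Q(1)=e-2aV$.

In terms of $u$, Eq.~(\ref{cubic}) has the form $u'^2=4Q(1)+q_1u+q_2u^2+4au^3$, and $u''=q_1/2+q_2u+6au^2$. We average the first equation, average the second after multiplying it by $u$, and eliminate $q_2$. This gives
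\beq
2(e-2aV)=\av{u'^2}+a\av{u^3}.
\label{identity}
\eeq

The density is not constant, since $\ell$ is not an integer. The nonconstant $2\pi$-periodic solutions of Eq.~(\ref{cubic}) with unit mean are the soliton trains~\cite{Carr,WZ}
\beq
au(\theta)=-j^2H\big(j(\theta-\theta_0)\big),\qquad j=1,2,\dots,
\eeq
where, in the standard notation for elliptic functions~\cite{Abramowitz},
\begin{align}
H(\theta)&=\frac{K^2}{\pi^2}\left[{\rm dn}^2\left(\left.\frac{K\theta}\pi\right|m\right)-\frac EK\right]\nonumber\\
&=(\ln\vartheta)''=\sum_{q\ge1}\frac{q\cos q\theta}{\sinh q\tau}.
\end{align}
Here $e^{-\tau}$ is the nome and $\vartheta=\sum_{q\in\mathbb Z}(-1)^qe^{-q^2\tau+iq\theta}$. The heat equation $\partial_\tau\vartheta=\vartheta''$ implies $\partial_\tau H=(H'+2ZH)'$, where $Z=(\ln\vartheta)'$ is periodic and $Z'=H$. Integrating by parts, we find
\begin{align}
\av{H'^2}-\av{H^3}&=-\frac12\frac{d\av{H^2}}{d\tau}\nonumber\\
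&=\frac12\sum_{q\ge1}\frac{q^3\coth q\tau}{\sinh^2q\tau}\ge\av{H^2}.
\end{align}
The right-hand side of Eq.~(\ref{identity}) is therefore at least $j^6\av{H^2}/a^2=j^2V\ge V$. This proves Eq.~(\ref{virial}), and hence Eq.~(\ref{rep}).

To bound $S$, we put $h=1-\cos\alpha$. Equation (\ref{Sdef}) gives $dS/d\delta=1-h$ and
\beq
\frac{\delta}{h^{3/2}}=\frac2\pi\int_0^1dr\sqrt{r(2-hr)}.
\eeq
This ratio decreases from $4\sqrt2/(3\pi)$ at $h=0$ to $1/2$ at $h=1$. Thus $h\le(2\delta)^{2/3}$, and $h\simeq\frac12(3\pi\delta/2)^{2/3}$ for small $\delta$. Integration gives Eqs.~(\ref{Sbound}) and (\ref{Sexp}).

It remains to construct the state used in Eq.~(\ref{trial}). For $|\theta|\le\pi$ we take
\beq
u=-\alpha^2\left[{\rm sech}^2(\nu\alpha\theta)-\av{{\rm sech}^2(\nu\alpha\theta)}\right],
\eeq
with $\alpha$ of order $\nu^{-1/2}$, so that $\alpha\to0$ and $\nu\alpha\to\infty$. The integrals of ${\rm sech}^4$, ${\rm sech}^6$ and $[({\rm sech}^2)']^2$ over the line are $4/3$, $16/15$ and $16/15$. Up to factors $1+o(1)$,
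\beq
\nu U=\frac{2\alpha^3}{3\pi},\quad T=\frac{2\nu\alpha^5}{15\pi},\quad \nu^2\left\langle\frac{u^3}\rho\right\rangle=-\frac{8\nu\alpha^5}{15\pi}.
\eeq
Since $\delta$ is of order $\nu^{-3/2}$, continuity allows us to choose $\alpha$ so that $\nu U=\delta$ exactly. We take winding number $\nu$, $\ell=\nu-\delta$ and the optimal phase. Using $V=U+\av{u^3/\rho}$, we obtain
\begin{align}
\ve_{2\nu}&\le T+\frac{\delta^2}U+\nu^2V=2\nu\delta+T+\nu^2\av{u^3/\rho}\nonumber\\
&=2\nu\delta-\tfrac35\nu\alpha^2\delta\,[1+o(1)].
\end{align}
With $\alpha^3=(3\pi\delta/2)[1+o(1)]$, this is Eq.~(\ref{trial}).

\end{document}
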